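\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ti}{\tilde}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title[One Eigenvalue per Angular Momentum]{Recovering a Spherical Schr\"odinger Operator from One Eigenvalue per Angular Momentum}
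\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger operators, inverse spectral theory, Regge trajectories}
\subjclass[2020]{Primary 34A55, 34L20; Secondary 34E20, 81Q05}

\begin{abstract}
We consider Schr\"odinger operators on a ball with a radial potential $q$ which is smooth away from the center
and may have a Coulomb singularity there. We show that the lowest Dirichlet eigenvalues of the individual
angular momenta determine $q$. Moreover, the lowest eigenvalue can be replaced by the $n$th one for any fixed $n$,
and it suffices to know it for a sequence of angular momenta $l_j\to\infty$ with $\sum_j l_j^{-1}=\infty$.
\end{abstract}

\maketitle

\section{Introduction}

The Dirichlet problem for $-\Delta+q(|x|)$ on the unit ball of $\R^d$ splits into the spherical Schr\"odinger operators
\be\label{H}
H=-\frac{d^2}{dx^2}+\frac{l(l+1)}{x^2}+q(x),\qquad x\in(0,1),\quad l\in\frac{d-3}{2}+\N_0.
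\ee
Its eigenvalues therefore carry two labels, the angular momentum $l$ and the radial quantum number $n$, and one
would like to know which of them are needed to determine $q$. The spectrum for a single $l$ is not enough, as shown by Guillot
and Ralston \cite{gr} and Serier \cite{se}. It has to be supplemented by norming constants or by a second boundary condition, see
Carlson \cite{car} and Kostenko, Sakhnovich, and Teschl \cite{kst}. The spectra for two angular momenta were studied by Carlson and
Shubin \cite{cs} and by Rundell and Sacks \cite{rs}. Recently, Gobin, Gr\'ebert, Helffer, and Nicoleau \cite{gghn} proved local
uniqueness near $q=0$ for three such pairs. They also showed that $q$ is determined by the \emph{complete} spectra
for a sequence $l_j\to\infty$ satisfying the M\"untz condition
\be\label{muntz}
\sum_j\frac{1}{l_j}=\infty.
\ee
This is the closest result to ours. All these works require infinitely many eigenvalues for a fixed $l$.

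Here we fix $n$ instead, and ask whether the ground state energies of the operators \eqref{H}, which form the leading Regge trajectory,
already determine $q$. Such data are familiar from potential models of quarkonium \cite{gm}, and reconstruction schemes based on
them have been proposed for potentials on the half line \cite{yil}. Related problems are the recovery of a weight from one dispersion curve, studied by Gerver
and Kazhdan \cite{gk}, and the recovery of a potential from one eigenvalue as a function of the boundary condition, solved by
McLaughlin and Rundell \cite{mr}. For \eqref{H} we know of no uniqueness theorem. The difficulty is that, for large $l$, the eigenfunctions
concentrate in a layer of width $l^{-2/3}$ at $x=1$, so that the interior enters the data only through exponentially small terms.

We will show that the answer is yes for smooth potentials, with a Coulomb singularity at $x=0$ allowed. More precisely,
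\emph{for any fixed $n$, the $n$th eigenvalues for a sequence of angular momenta satisfying \eqref{muntz} determine $q$}
(Theorem~\ref{thm:main}). No smallness, analyticity, or knowledge of $q$ on a subinterval is assumed. Thus, for such potentials, all but
one eigenvalue can be dropped from each of the spectra used in \cite{gghn}. We do not treat rough potentials or the half line.

Our starting point is the method of \cite{kst}. There the regular solution is compared with a Bessel function by an iteration which only needs
$xq(x)\in L^1(0,1)$, the eigenvalues are located by Rouch\'e's theorem, and, following P\"oschel and Trubowitz \cite{pt}, uniqueness is obtained from
a contour integral whose contributions have one sign. We carry this over to complex angular momenta, which go back to Regge \cite{re}
and were combined with \eqref{muntz} by Ramm \cite{ra}. The first two steps show that the eigenvalues shared by two potentials form a
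branched covering of a half plane. If it has infinitely many sheets, we arrive at an Abel equation. If it has finitely many, we use a contour integral
in the angular momentum. Its sign comes from a weighted energy inequality in the spirit of Symes \cite{sy} and Bukhgeim and Klibanov \cite{bk}.

\section{The spectral curve}

We will work with the following class of potentials. It contains every real $q$ with $xq(x)\in C^\infty[0,1]$.

\begin{hypothesis}\label{hyp}
The potential $q\in C^\infty(0,1]$ is real-valued and
\be
x^{k+1}q^{(k)}(x)\in L^1(0,1)\qquad\text{for all }k\in\N_0.
\ee
\end{hypothesis}

Put $\nu=l+\frac12$ and $x=\E^{-t}$. Then $\phi(x)=x^{1/2}f(t)$ solves $H\phi=\lam\phi$ if and only if
\be\label{eq}
f''=(P+V)f,\qquad P(t)=\nu^2-\lam B(t)=\nu^2s(t)-hB(t),\qquad t\ge0,
\ee
where
\[
B(t)=\E^{-2t},\quad s(t)=1-B(t),\quad h=\lam-\nu^2,\quad V(t)=\E^{-2t}q(\E^{-t}).
\]
By Hypothesis~\ref{hyp}, $V$ and all its derivatives are integrable. Hence they are also bounded and tend to zero.
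From now on $f$ denotes the Jost solution, defined for $\re\nu>0$ and $\lam\in\C$ by
\[
f(t)=\E^{-\nu t}+\int_t^\infty\frac{\sinh(\nu(y-t))}{\nu}\big(V(y)-\lam B(y)\big)f(y)\,dy.
\]
It is holomorphic in $(\nu,\lam)$. We set
\[
F(\nu,\lam)=f(0),\qquad M=-f'/f,\qquad\text{so that}\quad M'=M^2-P-V.
\]
For $\nu>0$ the zeros of $F(\nu,\cdot)$ are real and simple. They are the eigenvalues $\lam_1(\nu)<\lam_2(\nu)<\cdots$ of $H$ with a
Dirichlet condition at $x=1$ and, if $\nu<1$, the Friedrichs condition at $x=0$. Each $\lam_n$ is real analytic and increasing in $\nu$.

Our first lemma shows that no zero can escape to infinity when $\nu$ becomes complex.

\begin{lemma}\label{lem:circ}
Assume Hypothesis \ref{hyp}. Every point of $\{\re\nu>0\}$ is the center of a disc $U$ for which there are radii $r_k\to\infty$, with $U$ and $r_k$ independent of $q$,
such that $F(\nu,\lam)\ne0$ for $\nu\in U$, $|\lam|=r_k$, and all large $k$.
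\end{lemma}

\begin{proof}
Up to a nonzero factor depending on $\nu$, the function $F$ is the value $\phi(\lam,1)$ of the regular solution from \cite[Lemma~2.2]{kst}.
With $\phi_l(\lam,1)=\sqrt{\pi/2}\,\lam^{-\nu/2}J_\nu(\sqrt\lam)$, that lemma gives
\be\label{kstest}
|\phi(\lam,1)-\phi_l(\lam,1)|\le C\frac{\E^{|\im\sqrt\lam|}}{(1+|\lam|^{1/2})^{\re l+1}}\int_0^1\frac{y|q(y)|}{1+|\lam|^{1/2}y}\,dy
\ee
for real $l>-\frac12$. Its proof is an iteration which uses only Hankel's expansions and the bounds $|J_\nu(\zeta)|\le C|\zeta|^{\re\nu}$,
$|Y_\nu(\zeta)|\le C|\zeta|^{-\re\nu}$ for $|\zeta|\le1$, $\re\zeta\ge0$. These hold locally uniformly in $\re\nu>0$, and hence so does \eqref{kstest}. Therefore
\[
\phi(\lam,1)=\lam^{-(l+1)/2}\Big(\sin\big(\sqrt\lam-\tfrac{l\pi}2\big)+o\big(\E^{|\im\sqrt\lam|}\big)\Big),\qquad\lam\to\infty,
\]
locally uniformly in $l$. If $l_0$ corresponds to the center of $U$, take $\sqrt{r_k}=\pi(k+\frac12+\frac12\re l_0)$ and let the radius of $U$ be small.
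Then $|\sin(\sqrt\lam-\frac{l\pi}2)|\ge c\,\E^{|\im\sqrt\lam|}$ for $|\lam|=r_k$ and large $k$.
\end{proof}

Next we keep $n$ fixed and let $\nu\to\infty$. We need the asymptotics in a domain which is almost a half plane, namely
\[
\Sigma_r=\big\{|\nu|>r,\ |\arg\nu|<\tfrac\pi2-(\log|\nu|)^{-3/2}\big\}.
\]
Let $-a_1>-a_2>\cdots$ be the zeros of the Airy function $\Ai$.

\begin{theorem}\label{thm:ev}
Assume Hypothesis \ref{hyp}. For every $n$ there is an $r$ such that $\lam_n$ extends holomorphically to $\Sigma_r$, where it satisfies
\be\label{asy}
\lam_n(\nu)=\nu^2+\big(a_n+o(1)\big)(2\nu^2)^{2/3},\qquad\nu\to\infty.
\ee
\end{theorem}

\begin{proof}
Write $\lam=\nu^2+a(2\nu^2)^{2/3}$. By Lemma~\ref{lem:airy}, a nonvanishing holomorphic multiple of $F$ converges to $\Ai(-a)$, locally uniformly
in $a$, as $\nu\to\infty$ in $\Sigma_r$. Take a disc which contains $-1,a_1,\dots,a_n$ and has no other $a_j$ in its closure. By Rouch\'e's theorem, $F$ has exactly $n$ zeros
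in it for large $|\nu|$, and they converge to $a_1,\dots,a_n$. They are simple and hence holomorphic in $\nu$.
For large real $\nu$, multiplying \eqref{eq} by $f$ and integrating gives $\lam_1\ge\nu^2-\sup|V|$, so that $a>-1$ for every eigenvalue.
Thus these zeros are the first $n$ eigenvalues.
\end{proof}

Now let $\ti q$ be a second potential satisfying Hypothesis~\ref{hyp}. We mark its quantities with a tilde and put $g=V-\ti V$. If $F=\ti F=0$ at $(\nu,\lam)$, then
\be\label{wr}
(f\ti f'-f'\ti f)(t)=-\int_0^tgf\ti f\,dy,\qquad\int_0^\infty gf\ti f\,dy=0.
\ee

\begin{corollary}\label{cor:flat}
Suppose $\lam_n(\nu_j)=\ti\lam_n(\nu_j)$ for a fixed $n$ and an increasing sequence $\nu_j\to\infty$ with $\sum_j\nu_j^{-1}=\infty$.
Then $\lam_n(\nu)=\ti\lam_n(\nu)$ for all $\nu>0$, and $g$ vanishes to infinite order at $t=0$.
\end{corollary}

\begin{proof}
The map $\nu(\zeta)=\zeta\exp((\log\zeta)^{-1/4})$ satisfies $\nu(\zeta)\sim\zeta$ and
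\[
\arg\nu(\zeta)=\Big(1-\big(\tfrac14+o(1)\big)(\log|\zeta|)^{-5/4}\Big)\arg\zeta,\qquad\zeta\to\infty,\quad\re\zeta>0.
\]
So it sends some half plane $\re\zeta>\zeta_0$ into $\Sigma_r$. By \eqref{asy}, $\nu^{-4/3}(\lam_n-\ti\lam_n)$ is a bounded holomorphic
function of $\zeta$ there. It has real zeros $\zeta_j\sim\nu_j$, which violate the Blaschke condition. Hence it vanishes, and the first claim follows by analyticity.

Suppose $g(t)=ct^k+O(t^{k+1})$ with $c\neq0$. Let $\nu\to+\infty$ and $\lam=\lam_n(\nu)$, and normalize $f$ and $\ti f$ as in Lemma~\ref{lem:airy}. With $\eps=(2\nu^2)^{-1/3}$, that lemma gives
\[
\int_0^\infty gf\ti f\,dt=c\,\eps^{k+1}\Big(\int_0^\infty\tau^k\Ai(\tau-a_n)^2d\tau+o(1)\Big),
\]
contradicting \eqref{wr}.
\end{proof}

Let $\X$ be the set of non-isolated points of $\{F=\ti F=0\}$ in $\{\re\nu>0\}\times\C$. It is empty or an analytic curve, and it is invariant under complex conjugation.
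By Lemma~\ref{lem:circ}, the projection $\X\cap(U\times\{|\lam|<r_k\})\to U$ is proper for large $k$, and hence a finite branched covering.
Let $N\le\infty$ be the limit of its degree as $k\to\infty$. This is the number of points of $\X$ above all but countably many $\nu\in U$, so it is the same for all discs $U$.
We call $N$ the number of sheets of $\X$.

Above $\nu>0$ all zeros are simple. So there $\X$ consists of the graphs of $\lam_j$, $j\in S$, for some set $S\subseteq\N$ with $N$ elements.
Each of them is also the graph of some $\ti\lam_i$, and \eqref{asy} forces $i=j$. We first deal with infinite $N$.

\begin{lemma}\label{lem:inf}
If $N=\infty$, then $g=0$.
\end{lemma}

\begin{proof}
Fix $\Lambda>1$. For large $j\in S$ we have $\lam_j(1)>\Lambda$, so by \eqref{asy} there is $\nu>1$ with $\lam_j(\nu)=\Lambda L$, where $L=\nu^2$.
Note that $L\ge\lam_j(1)/\Lambda\to\infty$ as $j\to\infty$. For $0\le\theta\le1$ let $E(\theta)$ be the $j$th Dirichlet eigenvalue of
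\[
-\frac{d^2}{dt^2}-\Lambda LB+\ti V+\theta g\qquad\text{in }L^2(0,\infty),
\]
and let $u$ be the normalized real eigenfunction. Counting zeros gives $E(0)=E(1)=-L$. Hence $E(\theta)=-L+O(1)$ and
\be\label{homot}
\int_0^1\!\int_0^\infty gu^2\,dt\,d\theta=0.
\ee
We have $u''=Qu$ with $Q=LP_0+O(1)$ and $Q'=LP_0'+O(1)$, where $P_0=1-\Lambda B$. Let $\varphi$ be bounded together with three derivatives, with $\varphi(0)=0$.
Testing $(u^2)'''=4Q(u^2)'+2Q'u^2$ against $\varphi$ gives
\be\label{vir}
\int_0^\infty(2P_0\varphi'+P_0'\varphi)u^2\,dt=O(L^{-1}).
\ee
Let $t_0=\frac12\log\Lambda$ be the zero of $P_0$, and choose
\[
\varphi(t)=\frac{\sgn P_0(t)}{2|P_0(t)|^{1/2}}\int_{t_0}^t\frac{g-\bar gB}{|P_0|^{1/2}}\,dy,\qquad
\bar g=\frac{\int_0^{t_0}g|P_0|^{-1/2}dy}{\int_0^{t_0}B|P_0|^{-1/2}dy}.
\]
The substitution $y=t_0+\eta(t-t_0)$ shows that $\varphi$ is smooth at $t_0$. It is admissible in \eqref{vir}, and $2P_0\varphi'+P_0'\varphi=g-\bar gB$. Thus
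$\int gu^2=\bar g\int Bu^2+O(L^{-1})$, uniformly in $\theta$. The eigenvalue equation gives $\Lambda L\int Bu^2\ge L-O(1)$.
Letting $j\to\infty$ in \eqref{homot} we get $\bar g=0$, that is,
\[
\int_1^\Lambda\frac{w^{-1/2}g(\frac12\log w)}{\sqrt{\Lambda-w}}\,dw=0\qquad\text{for all }\Lambda>1.
\]
This Abel equation has only the trivial solution.
\end{proof}

\begin{remark}
One cannot hope to reach infinitely many sheets from a given one by analytic continuation. For $q=0$, all zeros of $F(\nu,\cdot)$ are simple for every $\re\nu>0$,
because $F(\nu,0)=1$ and the nonzero zeros of $J_\nu$ are simple. By Lemma~\ref{lem:circ}, each $\lam_n$ is then holomorphic in the whole half plane.
\end{remark}

So let $1\le N<\infty$. For a function $\Phi$ on $\X$ we denote by $\tr\Phi(\nu)$ the sum of its $N$ values above $\nu$, counted with multiplicity.
The holomorphic branches $\lam_j$, $j\in S$, from Theorem~\ref{thm:ev} lie in $\X$, and hence exhaust it above $\Sigma_r$ for large $r$.

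Consider a point of $\X$ with $\im\nu>0$, and put $\kappa=\im h/\im\nu^2$. From \eqref{eq} we obtain
\be\label{flux}
J(t):=-\im\big(f'(t)\overline{f(t)}\big)=-\int_0^t\im P\,|f|^2dy=\int_t^\infty\im P\,|f|^2dy.
\ee
In particular, $\im P=(s-\kappa B)\im\nu^2$ must change sign. So $\kappa>0$ and
\be\label{tstar}
\im P(y)=\big(1-\E^{2(t_*-y)}\big)\im\nu^2,\qquad t_*=\tfrac12\log(1+\kappa)>0.
\ee
It follows that $J(t)>0$ for all $t>0$. Thus $f(t)\neq0$ and $\im M(t)=J(t)/|f(t)|^2>0$, and the same holds for $\ti f$.
We extend $\kappa$ and $t_*$ to all of $\X$ by continuity and conjugation symmetry.

The natural large parameter at depth $t$ is
\[
R=|\nu|\,t^{3/2}.
\]
From here on we use the functions $\rho$, $\omega$, $p$, $c_k$, and $M_+$ defined in the appendix. Here $p$ is a square root of $P$, and $M_+$ is a WKB approximation of $M$.

\begin{lemma}\label{lem:apriori}
Suppose $1\le N<\infty$ and let $T,K>0$. There are constants $C$, independent of $K$, and $R_0$ such that the following holds for
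$(\nu,\lam)\in\X$ with $\im\nu\ge0$, $0<t\le T$, and $R\ge R_0$.
\begin{enumerate}
\item[(i)] If $t_*\ge t$, then $\arg\nu>3\pi/8$.
\item[(ii)] If $t_*\le3t$, then $|h|\le C|\nu|^2tR^{-1/3}$.
\item[(iii)] If $t_*\le3t$, then $t^{3/2}\re\nu\ge K\log R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $|\nu|\ge R_0T^{-3/2}$ is as large as we wish. Put $L=\nu^2$.

(i) In the sector $0\le\arg\nu\le3\pi/8$, \eqref{asy} and Cauchy's estimate give $|dh/dL|\le C|\nu|^{-2/3}$ on every sheet.
Since $h$ is real for $L>0$, we get $t_*\le\kappa\le C|\nu|^{-2/3}=CtR^{-2/3}<t$ there.

(ii) By continuity we may assume $\im L>0$. Let $h_1(z),\dots,h_N(z)$ be the values of $h$ above $\nu=\sqrt z$, and let $h$ keep its value at the given point. Then
\[
\mathcal S(z)=\prod_{j=1}^N\frac{h_j(z)-h}{h_j(z)-\bar h}
\]
is holomorphic for $\im z>0$, is bounded by one since $\im h_j>0$, and vanishes at $z=L$. At $z=\I|L|$ the Schwarz lemma gives
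\[
\frac{\im L}{|L|}\le1-|\mathcal S(z)|^2\le\sum_{j=1}^N\frac{4\im h_j(z)\im h}{|h_j(z)-\bar h|^2}.
\]
By \eqref{asy}, $|h_j(z)|\le C|L|^{2/3}$ at this point. Hence $|h|\le C|L|^{2/3}+C|L|^{5/6}\kappa^{1/2}$, and (ii) follows from $\kappa\le Ct$.

(iii) Suppose $t^{3/2}\re\nu<K\log R$. Then $\nu=\I|\nu|(1+o(1))$ and $\lam=-|\nu|^2(1+o(1))$ as $R\to\infty$. By \eqref{tstar},
\[
|\im P|\le\beta:=CK|\nu|t^{-1/2}\log R\qquad\text{on }[0,3t].
\]
Put $y_0=tR^{-1/6}$, so that $|\nu|y_0^{3/2}=R^{3/4}$. By (ii), $|\omega-1|\le CR^{-1/6}$ on $[y_0,\infty)$, and so $p=\I|\nu|\sqrt s\,(1+o(1))$ there.
Now $\re p=\im P/(2\im p)$ is nonnegative on $[3t,\infty)$, and is at least $-C\beta|\nu|^{-1}y^{-1/2}$ for $y\in[y_0,3t]$.
Thus Lemma~\ref{lem:wkb}\,(i) applies at $y_0$ with $X=R^{CK}$, if $m$ is chosen large in terms of $K$. It gives
\be\label{out}
M(y_0)=\I|\nu|\sqrt{s(y_0)}\,(1+o(1)).
\ee
The function $\mathcal E=|f'|^2-(\re P+V)|f|^2$ satisfies $\mathcal E(0)\ge0$ and
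\[
\mathcal E'=-(2B\re\lam+V')|f|^2-2J\im P.
\]
Put $D=\int_0^{y_0}|f|^2dy$. By \eqref{flux} we have $J\le\beta D$ on $[0,y_0]$. Therefore
\[
\big(c|\nu|^2-2\beta^2y_0\big)D\le\mathcal E(y_0)\le C|\nu|^2y_0|f(y_0)|^2.
\]
Since $\beta^2y_0=o(|\nu|^2)$, we get $D\le Cy_0|f(y_0)|^2$. Together with \eqref{out} this yields
\[
c|\nu|\sqrt{y_0}\le\im M(y_0)=\frac{J(y_0)}{|f(y_0)|^2}\le C\beta y_0.
\]
Hence $1\le CKR^{-1/12}\log R$, which fails for large $R$.
\end{proof}

We can now carry out the contour argument. The function $G=M-\ti M$ solves
\be\label{G}
G'=(M+\ti M)G-g,\qquad G(t)=-\frac1{f(t)\ti f(t)}\int_0^tgf\ti f\,dy
\ee
on $\X$, by \eqref{wr}. An energy inequality for $G$ would need an upper bound for $\re(M+\ti M)$, which we do not have near the imaginary axis.
We therefore replace $G$ there by the solution of a model equation.

\begin{lemma}\label{lem:fin}
If $1\le N<\infty$ and $g$ vanishes to infinite order at $t=0$, then $g=0$.
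\end{lemma}

\begin{proof}
Fix $T>0$ and let $0<t\le T$. We use Lemma~\ref{lem:wkb} with $m=4$, and Lemma~\ref{lem:apriori} with a large $K$ chosen in Step~2. After that, $R_0$ is fixed sufficiently large.
Constants may depend on $T$ and the potentials, but not on $t$ or the point of $\X$. We describe everything for $\im\nu\ge0$ and extend it by conjugation.

\emph{Step 1: the model.} We have
\[
M_++\ti M_+=2p+\frac{\Theta_0}s,\qquad\Theta_0=\sum_{k=0}^4(c_k+\ti c_k)\rho^{-k}.
\]
Regard $\Theta_0$ as a function of the depth $y$ and of the two independent variables
\[
u=\frac1{1+\rho},\qquad v=\frac{\omega-1}{\omega+\I}.
\]
It is holomorphic and bounded in a fixed neighborhood of $u=v=0$, uniformly in $y$. Let $\Theta$ be its Taylor polynomial of degree $11$ in $(u,v)$.

Consider the open part of $\X$ where $\arg\nu>3\pi/8$ and $t_*>t$, and let $0<y\le t$. Then $\im P(y)<0$. We let $p$ be the root of $P$ with
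$\re p<0<\im p$, which agrees with the earlier definition when $|\omega-1|\le\frac12$. Moreover, $0<\arg\omega<5\pi/4$, so $|v|\le3$, while $|u|\le1$. Hence
\be\label{Z}
Z=2p+\frac\Theta s\qquad\text{satisfies}\qquad\re Z(y)\le2\re p(y)+\frac\gamma y\le\frac\gamma y
\ee
for some $\gamma>0$. Define
\[
A(t)=-\int_0^tg(y)\exp\Big(\int_y^tZ\Big)dy,\qquad I(t)=\int_0^t|g(y)|\Big(\frac ty\Big)^\gamma dy.
\]
Then $A(t)$ is holomorphic on this part of $\X$, $|A(t)|\le I(t)$, and $A'=ZA-g$. For $\sigma\ge\gamma$, \eqref{Z} gives
$\frac12(t^{-2\sigma}|A|^2)'\le-t^{-2\sigma}g\re A$. Since $I$ vanishes to infinite order at zero, we conclude that
\be\label{sign}
\int_0^Tt^{-2\sigma}g(t)\re A(t)\,dt\le0\qquad\text{if }\arg\nu>3\pi/8\text{ and }t_*>T.
\ee

\emph{Step 2: comparison with $G$.} Let $R\ge R_0$ and $t_*\le3t$. By Lemma~\ref{lem:apriori}\,(ii),
\be\label{small}
|\omega-1|\le CR^{-1/3}\ \text{ on }[t/4,\infty),\qquad|P+V|\le CR^2t^{-2}\ \text{ on }[0,t].
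\ee
If $t_*\le t$, then $\re p\ge0$ on $[t,\infty)$, and Lemma~\ref{lem:wkb}\,(i) applies with $X=1$. If $t\le t_*\le3t$, then \eqref{tstar} and
Lemma~\ref{lem:apriori}\,(i),\,(iii) give
\[
-\re p(y)=-\frac{\im P(y)}{2\im p(y)}\ge cK\frac{t-y}{t^2}\log R,\qquad t/4\le y\le t,
\]
with $c$ independent of $K$. We choose $K$ so large that
\be\label{damp}
2\int_{t/4}^{t/2}\re p\,dy\le-5\log R,\qquad2\int_{t/2}^t\re p\,dy\le-5\log R,
\ee
and apply Lemma~\ref{lem:wkb}\,(ii) starting at $t/4$. In both cases $f(t)\ti f(t)\ne0$ and
\be\label{Mest}
|M-M_+|+|\ti M-\ti M_+|\le Ct^{-1}R^{-4}
\ee
at the point $t$. In the second case \eqref{Mest} holds on all of $[t/2,t]$. Since $c_0=\ti c_0$ and $c_1-\ti c_1=s^2g/(2\omega^{1/2})$, we obtain
\be\label{Gasy}
G(t)=\frac{g(t)}{2p(t)}+O(t^{-1}R^{-2}).
\ee

We need two bounds which are linear in $g$. First let $R=R_0$. Then $|M(t)|\le C/t$, so \eqref{small} and Gronwall's lemma give $\sup_{[0,t]}|f|\le C|f(t)|$, and
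likewise for $\ti f$. By \eqref{G},
\be\label{low}
|G(t)|\le CI(t)\qquad\text{if }R=R_0,\ t_*\le3t.
\ee
Next let $2t\le t_*\le3t$ and $y\in[t/2,t]$. Then $|M(y)|\le CR/t$, and $-\im P\ge cRt^{-2}$ on $[0,t]$ by Lemma~\ref{lem:apriori}\,(i),\,(iii).
So \eqref{flux}, followed by an integration by parts using \eqref{small}, gives
\[
\int_0^y|f|^2\le Ct|f(y)|^2,\qquad\int_0^y|f'|^2\le CR^2t^{-1}|f(y)|^2.
\]
Thus $\sup_{[0,y]}|f|^2\le CR|f(y)|^2$, and likewise for $\ti f$. Hence $|G(y)|\le CR\,I(t)$.
On $[t/2,t]$ we also have $|u|+|v|\le CR^{-1/3}$, so that $|\Theta-\Theta_0|\le CR^{-4}$ and $|M+\ti M-Z|\le Ct^{-1}R^{-4}$. We integrate
\[
(G-A)'=Z(G-A)+(M+\ti M-Z)G
\]
from $t/2$ to $t$, using \eqref{Z} and \eqref{damp}. The result is
\be\label{match}
|G(t)-A(t)|\le CR^{-3}I(t)\qquad\text{if }R\ge R_0,\ 2t\le t_*\le3t.
\ee

\emph{Step 3: the contour integral.} Put $\nu_0=R_0T^{-3/2}$, and assume $K\log R_0>T^{3/2}$. By Lemma~\ref{lem:apriori} with $t=T$, we have
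$t_*>3T$ and $|\arg\nu|>3\pi/8$ at all points of $\X$ with $\re\nu=1$ and $|\nu|\ge\nu_0$. For $b>0$ let
\[
W_b(\nu)=\frac{b^2}{b^2-(\nu-1)^2},\qquad
\mathcal J_b(t)=\int_{|1+\I\mu|\ge\nu_0}\big(W_b\tr A(t)\big)(1+\I\mu)\,d\mu.
\]
The function $\mathcal J_b$ is real by symmetry, and $W_b>0$ on the line $\re\nu=1$. So \eqref{sign} implies
\be\label{sign2}
\int_0^Tt^{-2\sigma}g(t)\mathcal J_b(t)\,dt\le0,\qquad\sigma\ge\gamma.
\ee
If $1+b<2R_0t^{-3/2}$, then clearly $|\mathcal J_b(t)|\le Ct^{-3/2}I(t)$. We claim that otherwise
\be\label{trace}
\big|\mathcal J_b(t)-\pi b\,\big(\tr G(t)\big)(1+b)\big|\le Ct^{-3/2}I(t),
\ee
with $C$ independent of $b$.

Choose a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. On the closure of $\mathcal U=\{\re\nu>1,\ R>R_0\}$ define
\[
\Psi=\tr\Big(\chi(t_*/t)\,G(t)+\big(1-\chi(t_*/t)\big)A(t)\Big).
\]
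By Steps 1 and 2, $\Psi$ is well defined, continuous, bounded, and smooth off a discrete set. It equals $\tr A(t)$ on $\re\nu=1$, and equals the
holomorphic function $\tr G(t)$ near the real axis. Apply Green's formula to $\Psi W_b$ in $\mathcal U$. Large arcs do not contribute,
since $W_b=O(\nu^{-2})$. The pole at $\nu=1+b$, where $W_b$ has residue $-b/2$, produces the second term in \eqref{trace}.

Three errors remain. The first comes from the part of the line with $|\nu|\ge\nu_0$ and $R\le R_0$, and the second from the arc $R=R_0$. These sets have length $O(t^{-3/2})$, and
the integrands are $O(I(t))$ by \eqref{low} and $|A|\le I$. The third error is the area integral of
\[
W_b\,\bar\partial\Psi=W_b\tr\big((G-A)\,\bar\partial\chi(t_*/t)\big).
\]
On its support we have $|W_b|\le1$ and $t^{3/2}\re\nu\ge1$, by Lemma~\ref{lem:apriori}. Moreover, for $\im\nu>0$,
\[
|\nabla\chi(t_*/t)|\le C|\nabla\log\kappa|\le C\big(|\nabla\log\im h|+|\nabla\log\im\nu^2|\big).
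\]
Both $\im h$ and $\im\nu^2$ are positive harmonic functions on the normalization of $\X$ above the open first quadrant. Any such function $Y$ satisfies $\Delta\log Y=-|\nabla\log Y|^2$.
Integration by parts and conformal invariance of the Dirichlet integral therefore give
\[
\iint\psi^2\tr|\nabla\log Y|^2\le4N\iint|\nabla\psi|^2
\]
for every real test function $\psi$ in the quadrant. Consider the part of the support in the quadrant where $2^k\le R\le2^{k+1}$. We can choose $\psi=1$ there, with $|\nabla\psi|\le Ct^{3/2}$
and with support of area $O(4^kt^{-3})$. By the Cauchy--Schwarz inequality, the integral of $\tr|\nabla\chi(t_*/t)|$ over this part is
$O(4^kt^{-3/2})$. Together with \eqref{match}, this bounds the third error by $C\sum_k2^{-k}t^{-3/2}I(t)$, and \eqref{trace} follows.

\emph{Step 4: conclusion.} By \eqref{Gasy} and \eqref{asy},
\[
b\,\big(\tr G(t)\big)(1+b)\to\frac{Ng(t)}{2\sqrt{s(t)}},\qquad b\to\infty,
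\]
and the left-hand side is $O(t^{-5/2})$ uniformly for $1+b\ge2R_0t^{-3/2}$. Since $g$ vanishes to infinite order, we can insert \eqref{trace} into
\eqref{sign2} and use dominated convergence. This gives
\[
\int_0^Tt^{-2\sigma-1/2}g(t)^2\,dt\le C\int_0^Tt^{-2\sigma-3/2}|g(t)|I(t)\,dt,
\]
where $C$ does not depend on $\sigma$. For $w=t^{-\sigma-1/4}|g|\in L^2(0,T)$, Hardy's inequality now shows
\[
\|w\|^2\le C\int_0^T\frac{w(t)}t\int_0^t\Big(\frac yt\Big)^{\sigma-\gamma+1/4}w(y)\,dy\,dt\le\frac C{\sigma-\gamma+3/4}\|w\|^2.
\]
Taking $\sigma$ large, we find $g=0$ on $(0,T)$. Since $T$ was arbitrary, $g=0$.
\end{proof}

This brings us to our main result.

\begin{theorem}\label{thm:main}
Let $q$ and $\ti q$ satisfy Hypothesis \ref{hyp}, and fix $n\in\N$. Let $0<l_1<l_2<\cdots$ be real numbers with $l_j\to\infty$ and $\sum_jl_j^{-1}=\infty$.
If the $n$th Dirichlet eigenvalues of $H$ and $\ti H$ agree for $l=l_j$, $j\in\N$, then $q=\ti q$.

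In particular, in every dimension $d\ge2$, the lowest eigenvalues of the operators \eqref{H} determine $q$. This remains true if finitely many of them are omitted.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:flat}, $\lam_n(\nu)=\ti\lam_n(\nu)$ for all $\nu>0$, and $g$ vanishes to infinite order at zero. Thus $\X$ contains the graph of $\lam_n$, and $N\ge1$.
Now Lemma~\ref{lem:inf} or Lemma~\ref{lem:fin} shows that $g=0$.
\end{proof}

\appendix

\section{Some estimates for large complex angular momenta}

This appendix contains the two asymptotic results used above. They are of Liouville--Green type (cf.\ \cite{ol}), but we need them
up to the imaginary $\nu$-axis, so we include proofs. Here $\re\nu>0$ and $\lam\in\C$ are arbitrary, and $q$ satisfies Hypothesis~\ref{hyp}.

Set
\[
\rho=\nu s^{3/2},\qquad\omega=\frac P{\nu^2s}=1-\frac{hB}{\nu^2s},\qquad\text{so that}\quad s\rho'=3B\rho,\quad s\omega'=2(1-\omega).
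\]
Note that $|\omega-1|$ is nonincreasing in $t$. Where $|\omega-1|\le\frac12$, we put $p=\rho\,\omega^{1/2}/s$, with the principal root. Then $p^2=P$. Define
\begin{gather*}
c_0=\frac B2+\frac{1-\omega}{2\omega},\\
2\omega^{1/2}c_{k+1}=sc_k'-(3k+2)Bc_k-\sum_{i=0}^kc_ic_{k-i}+\delta_{k0}s^2V.
\end{gather*}
By induction, $c_k$ is a polynomial in $\omega^{\pm1/2},B,V,\dots,V^{(k-1)}$ which vanishes when $\omega^{1/2}=1$ and all the other variables are zero. For $m\in\N_0$ let
\[
M_\pm=\pm p+\frac1s\sum_{k=0}^mc_k(\pm\rho)^{-k},\qquad\Gamma=\frac{f'+M_+f}{f'+M_-f}=\frac{M-M_+}{M-M_-}.
\]
If $|\rho|$ is large and $|\Gamma|\le\frac12$, then $f\neq0$ and $|M-M_+|\le C|p\,\Gamma|$.

\begin{lemma}\label{lem:wkb}
Given $m$ and $T$, there are $C$ and $R_0$ with the following property. Let $0<t\le T$, $R=|\nu|t^{3/2}\ge R_0$, and $|\omega(t)-1|\le\frac12$.
\begin{enumerate}
\item[(i)] Suppose $1\le X\le R^m$ and $2\re\int_y^{y'}p\ge-\log X$ whenever $t\le y\le y'$. Then $|\Gamma|\le CXR^{-m-1}$ on $[t,\infty)$.
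\item[(ii)] Suppose $\arg\nu\ge\pi/4$, and that $\im M>0$ and $\re p\le0$ on $[t,t']$. Then
\[
|\Gamma(y)|\le C\exp\Big(2\re\int_t^yp\Big)+CR^{-m-1},\qquad t\le y\le t'.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e=B+|\omega-1|+\sum_{i=0}^m|V^{(i)}|$. This function is bounded and integrable on $[t,\infty)$, with bounds depending only on $m$, $T$, and $q$. Hence
\be\label{int}
\int_t^\infty\frac{e}{s|\rho|^k}\,dy\le CR^{-k},\qquad1\le k\le m+1.
\ee
In terms of $\mathsf m=sM$, the Riccati equation reads $s\mathsf m'=\mathsf m^2+2B\mathsf m-\rho^2\omega-s^2V$. The recursion for $c_k$ is obtained by
inserting $sM_\pm$ and comparing powers of $\rho$. Therefore
\[
r_\pm:=M_\pm'-M_\pm^2+P+V=O\big(e\,s^{-2}|\rho|^{-m}\big),\qquad M_+-M_-=2p+O\Big(\frac e{s|\rho|}\Big).
\]
A direct computation gives
\[
\Gamma'=(M_+-M_-)\Gamma+\frac{(1-\Gamma)(r_-\Gamma-r_+)}{M_+-M_-}.
\]
As long as $\Gamma$ is bounded by a fixed constant, this becomes
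\be\label{lin}
\Gamma'=\Big(2p+O\Big(\frac e{s|\rho|}\Big)\Big)\Gamma+O\Big(\frac e{s|\rho|^{m+1}}\Big).
\ee

(i) At infinity we have $M\to\nu$ and $M_\pm\to\pm\nu$, so $\Gamma\to0$. Integrating \eqref{lin} backwards and using \eqref{int}, we get the asserted bound on every half line in $[t,\infty)$
on which $|\Gamma|\le1$. This bound is less than $\frac12$ for large $R_0$, so by continuity it holds on all of $[t,\infty)$.

(ii) Here $\im p\ge|p|/2$. Together with $\im M>0$, this gives $|M-M_-|\ge|p|/4$ for large $R_0$, and hence $|\Gamma|\le C$. Now integrate \eqref{lin} forwards from $t$.
\end{proof}

The second lemma describes the layer at $t=0$. We write
\[
\eps=(2\nu^2)^{-1/3},\quad\lam=\nu^2+a\eps^{-2},\quad\tau=\frac t\eps,\quad t_1=|\eps|^{3/4},\quad
\Phi(t)=\re\big(\tfrac23\tau^{3/2}-a\tau^{1/2}\big).
\]

\begin{lemma}\label{lem:airy}
Let $a$ range over a compact set and let $\nu\to\infty$ in $\Sigma_r$. Then eventually $f(t_1)\neq0$. If $f$ is normalized by $f(t_1)=\Ai(t_1/\eps-a)$, then
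\[
f(t)=\Ai(\tau-a)+o(1)\,\E^{-\Phi(t)},\qquad0\le t\le t_1,
\]
uniformly in $a$ and $t$. If $\nu$ and $a$ are real, then also $|f(t)|\le|f(t_1)|\E^{t_1-t}$ for $t\ge t_1$.
\end{lemma}

\begin{proof}
By symmetry we may assume $\arg\nu=\frac\pi2-\delta\ge0$, where $\delta>(\log|\nu|)^{-3/2}$. On $[t_1,\infty)$ we have $|\omega-1|\le C|\eps|^{1/4}=o(\delta)$, and therefore $\re p>0$.
Since $|\nu|t_1^{3/2}=2^{-1/2}|\eps|^{-3/8}$, Lemma~\ref{lem:wkb}\,(i) with $m=0$ gives $f\neq0$ and $M=p\,(1+O(|\eps|^{3/8}))$ there. This proves the last claim.

For $0\le t\le t_1$ we have $|\tau|\le|\eps|^{-1/4}$, and \eqref{eq} takes the form
\[
\frac{d^2f}{d\tau^2}=(\tau-a+\eta)f,\qquad|\eta|\le C|\eps|(1+|\tau|^2)\le C|\eps|^{1/2}.
\]
At $\tau_1=t_1/\eps$, the logarithmic $\tau$-derivatives of $f$ and of $\Ai(\tau-a)$ are both equal to $-\sqrt{\tau_1-a}\,(1+O(|\eps|^{3/8}))$.
So their difference $d_1$ is $O(|\eps|^{1/4})$. Let $\mathcal G(\tau,\tau')$ be the solution of the unperturbed equation with Cauchy data $(0,1)$ at $\tau'$. Then
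\be\label{volt}
f(\tau)=\Ai(\tau-a)+d_1\Ai(\tau_1-a)\,\mathcal G(\tau,\tau_1)+\int_{\tau_1}^\tau\mathcal G(\tau,\tau')\eta(\tau')f(\tau')\,d\tau'.
\ee
We have $0\le\arg\tau\le\pi/3$. In this sector the standard asymptotics of $\Ai$ give
\[
|\Ai(\tau-a)|\le C\E^{-\Phi},\qquad|\Ai(\E^{-2\pi\I/3}(\tau-a))|\le C\E^{\Phi}.
\]
These two solutions have a constant nonzero Wronskian, so $|\mathcal G(\tau,\tau')|\le C\E^{|\Phi(t')-\Phi(t)|}$. Furthermore,
\[
\frac{d\Phi}{d|\tau|}\ge|\tau|^{1/2}\sin\delta-C|\tau|^{-1/2},
\]
and hence $\Phi(t')-\Phi(t)\ge-C\delta^{-1/2}$ for $t\le t'$. It follows that
\[
|\mathcal G(\tau,\tau')|\le C\E^{C\delta^{-1/2}}\E^{\Phi(t')-\Phi(t)},\qquad t\le t'.
\]
In the norm $\sup_{[0,t_1]}\E^\Phi|f|$, both the second term and the integral operator in \eqref{volt} are therefore $O(\E^{C\delta^{-1/2}}|\eps|^{1/4})$.
This tends to zero, because $\delta^{-1/2}\le(\log|\nu|)^{3/4}$.
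\end{proof}

\end{document}
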